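\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}

\title[Robin heat kernels on exterior domains]{Heat kernel estimates on exterior domains with Robin boundary conditions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{r}\'{\i}k and Mugnolo bounded the heat kernel of a Robin Schr\"odinger operator outside a planar obstacle by a Gaussian with a logarithmic correction. We derive their estimate from a single differential inequality, using Green's formula and the classical Sobolev inequalities. The proof covers Lipschitz obstacles and gives any Gaussian constant larger than $4$. Their two-sided estimate is then deduced from the upper bound.
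\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

Let $K\subset\R^2$ be a bounded open set containing the disc $B(0,\rho)$, and let $M=\R^2\setminus K$. The subject of this note is the operator $H_\sigma(\lambda,U)=-\Delta_\sigma-\lambda U$ in $L^2(M)$ which corresponds to the form
\begin{equation}\label{form}
q[u,v]=\int_M\nabla u\cdot\nabla v\,dx-\lambda\int_M U uv\,dx+\int_{\partial M}\sigma\,uv\,dS,\qquad u,v\in H^1(M).
\end{equation}
For $\sigma=0$ and $\lambda=0$ its heat kernel decays like $t^{-1}$. Kova\v{r}\'{\i}k and Mugnolo \cite{km} found that a coefficient $\sigma\geq\sigma_0>0$ improves this rate by a power of $\log t$. If $0\le\lambda\le1$ and $U$ does not exceed
\begin{equation}\label{ref-pot}
U_\sigma(x):=\frac{1}{4|x|^2}\left(\log\frac{|x|}{\rho}+\frac{1}{\rho\,\sigma_0}\right)^{-2},
\end{equation}
then their main theorem gives a Gaussian bound, valid for all $x,y$ and $t$, with the large time behavior
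\[
\e^{-tH_\sigma(\lambda,U)}(x,y)=\mathcal O\big(t^{-1}(\log t)^{-1-\sqrt{1-\lambda}}\,\big).
\]
Our purpose is to give a short proof of that bound, which is Theorem \ref{thm-upper} below.

\smallskip

The argument in \cite{km} compares $H_\sigma(\lambda,U)$ with the Laplacian of a weighted manifold $(M,w^2dx)$. It then invokes two theorems from the work of Grigor'yan and Saloff-Coste \cite{gs}: the parabolic Harnack inequality survives the change of measure, and it implies Li--Yau estimates. It also needs a description of $K$ in polar coordinates and estimates of weighted volumes up to the boundary. For the Dirichlet Laplacian on exterior domains see \cite{gs,zh}, and \cite{jsyz} for the behavior near the boundary in the plane. These three papers rely on Harnack inequalities too.

\smallskip

We keep the logarithmic weight $w$ of \cite{km}, up to a shift, and use none of the tools just listed. For a positive solution $u$ of the heat equation which starts near $y$, we differentiate
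\[
E(s)=\int_M u(s,x)^2\,\e^{\frac{2|x-y|^2}{cs}}\,dx,\qquad c>4 .
\]
Two negative terms appear. The first comes from the Gaussian factor and absorbs the part of $E$ outside a disc of radius comparable to $\sqrt s$. The second is the energy, and it absorbs the integral over any set whose area is a small fraction of $s$. Once such a set is removed from the disc, Chebyshev's inequality bounds $u$ point-wise, because $\int uw$ does not grow. The outcome is a linear differential inequality for $E$, which yields the time decay, the logarithms and the Gaussian factor together. The origins of these ideas are discussed in Remark \ref{rem-credit}.

\smallskip

The upper bound is proved in section \ref{sec-upper}, with two auxiliary inequalities proved in Appendix \ref{app-a}. The remaining parts are not needed for it. They derive the matching lower bound, and hence the two-sided estimate of \cite{km}.

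%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The case $d=2$}

\noindent The following hypotheses are in force from now on.

\begin{assumption}\label{ass-M}
The set $K\subset\R^2$ is bounded and open, its boundary is Lipschitz, and $B(0,\rho)\subseteq K$ with $\rho>0$.
\end{assumption}

\begin{assumption}\label{ass-sigma}
We have $\sigma\in L^\infty(\partial M)$ and $\sigma_0:=\essinf\sigma>0$.
\end{assumption}

\begin{assumption}\label{ass-U}
We have $0\le\lambda\le1$, $U\in L^p+L^\infty$ for some $p\in[2,\infty)$, and $U\le U_\sigma$ on $M$.
\end{assumption}

\subsection{Preliminaries}

All functions are real, and we abbreviate $q[u]=q[u,u]$ and $H=H_\sigma(\lambda,U)$. We recall the standard facts which give a meaning to the heat kernel, see \cite{da,ou}. The form $q$ is closed and bounded below on $H^1(M)$. Since $q[|u|]=q[u]$, the semigroup $\e^{-tH}$ preserves positivity. Since $U$ is bounded above, $\e^{-tH}$ is dominated by a multiple of the Neumann semigroup, so it has a bounded symmetric kernel $k_t(x,y)=\e^{-tH}(x,y)$. We prove kernel estimates almost everywhere. The bounds are continuous functions, so they hold at every point for the continuous version of the kernel.

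We use the formula \eqref{form} also when one argument is only locally in $H^1$ and the other has bounded support. The product rule gives
\begin{equation}\label{product}
q[gf]=q[g,gf^2]+\int_M g^2\,|\nabla f|^2\,dx
\end{equation}
if $g\in H^1(M)$ and $f$ is bounded and Lipschitz, or if $g$ and $f$ are smooth and $f$ has bounded support.

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(M)$ and $|S|$ for the area of $S$. For $r\geq\rho$ let
\[
\ell(r)=\log\frac r\rho+\frac1{\rho\,\sigma_0},\qquad w(r)=\ell(r)^\alpha,\qquad \alpha=\frac{1+\sqrt{1-\lambda}}2\in\big[\tfrac12,1\big].
\]
Both $\ell$ and $w$ are also viewed as radial functions on $M$. The function $w$ is positive, increasing and concave on $[\rho,\infty)$. Consequently
\begin{equation}\label{concave}
w(r')\le\kappa\,w(r)\qquad\text{whenever}\quad \kappa\ge1\quad\text{and}\quad 0\le r'-\rho\le\kappa\,(r-\rho).
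\end{equation}
In particular, for $x,y\in M$ and $0<s\le t$,
\begin{align}
w(|y|+\sqrt t\,)&\le\sqrt{t/s}\ w(|y|+\sqrt s\,),\label{w-time}\\
w(|x|+\sqrt t\,)&\le\big(1+|x-y|/\sqrt t\,\big)\,w(|y|+\sqrt t\,).\label{w-space}
\end{align}

\subsection{Heat kernel upper bounds}\label{sec-upper}

\begin{theorem}\label{thm-upper}
For every $c>4$ there is a constant $C$ such that for all $x,y\in M$ and $t>0$
\begin{equation}\label{upper}
\e^{-tH_\sigma(\lambda,U)}(x,y)\le
\frac{C\Big[\Big(\log\frac{|x|}\rho+\frac1{\rho\sigma_0}\Big)\Big(\log\frac{|y|}\rho+\frac1{\rho\sigma_0}\Big)\Big]^{\frac{1+\sqrt{1-\lambda}}2}\ \e^{-\frac{|x-y|^2}{ct}}}
{t\,\Big(\log\frac{|x|+\sqrt t}\rho+\frac1{\rho\sigma_0}\Big)^{1+\sqrt{1-\lambda}}}\,.
\end{equation}
The constant $C$ depends only on $c$, $K$ and a positive lower bound for $\sigma_0$.
\end{theorem}

\begin{remark}
This contains \cite[Thm.~2.6]{km}, where $K$ is simply connected with $C^2$ boundary, $\rho$ is its in-radius, and $c$ is not specified.
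\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
We use two inequalities, which are Lemmas \ref{lem-mass} and \ref{lem-sobolev}. For $0\le f\in L^2(M)$ with bounded support and for $v\in H^1(M)$,
\begin{align}
\int_M w\ \e^{-tH}f\,dx&\le\int_M wf\,dx,\label{mass}\\
\|v\|_4^2&\le A\,\|v\|_2\ q[v]^{1/2}.\label{sobolev}
\end{align}
In this proof $C$ denotes constants which depend only on $c$ and $A$.

\smallskip
\noindent\emph{Step 1: the differential inequality.}
Fix an interior point $y$ of $M$ and numbers $0<\eps<T$ with $B(y,\sqrt\eps)\subset M$. Put
\[
f_y=\frac{1}{\pi\eps}\,\mathbf 1_{B(y,\sqrt\eps)},\qquad m_y=\int_M wf_y\,dx,\qquad u(s)=u_y(s)=\e^{-(s-\eps)H}f_y\ge0
\]
for $\eps\le s\le T$. Define $a>0$ by $a^2=2c^2/(c-4)$, take any $N\ge a\sqrt T$, and set
\[
d(x)=\min\{|x-y|,N\},\qquad \psi=\frac{d^2}{cs},\qquad v=u\,\e^\psi,\qquad E(s)=\|v(s)\|_2^2 .
\]
The truncation at $N$ makes $\e^\psi$ bounded and Lipschitz. Hence $E$ is continuous on $[\eps,T]$, and for $s>\eps$ the identity \eqref{product} gives
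\[
E'=-2\,q[u,u\,\e^{2\psi}]+2\int_M v^2\,\partial_s\psi\,dx=-2\,q[v]+2\int_M\big(\partial_s\psi+|\nabla\psi|^2\big)\,v^2\,dx .
\]
By the choice of $a$,
\[
2s\big(\partial_s\psi+|\nabla\psi|^2\big)\le-\frac{2(c-4)}{c^2}\,\frac{d^2}{s}=-\frac{4d^2}{a^2s}.
\]
The right hand side is non-positive, and it is at most $-4$ outside the set $D=M\cap B(y,a\sqrt s)$. Therefore
\begin{equation}\label{ode-1}
sE'+4E\le-2s\,q[v]+4\int_Dv^2\,dx .
\end{equation}

\smallskip
\noindent\emph{Step 2: the integral over $D$.}
Let $\delta=\big(2A^2(2\pi a+1)\big)^{-1}$ and
\[
S=\Big\{x\in D:\ |x|<\rho+\delta\sqrt s\quad\text{or}\quad u(s,x)\,w(x)>\frac{m_y}{\delta s}\Big\}.
\]
A circle meets the disc $B(y,a\sqrt s)$ in an arc of length at most $2\pi a\sqrt s$. So the first condition defines a set of area at most $2\pi a\,\delta s$. The second one defines a set of area at most $\delta s$, by \eqref{mass} and Chebyshev's inequality. Thus $|S|\le s/(2A^2)$, and the Cauchy--Schwarz inequality and \eqref{sobolev} give
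\begin{equation}\label{on-S}
4\int_Sv^2\,dx\le4A\,|S|^{1/2}E^{1/2}q[v]^{1/2}\le E+4A^2|S|\,q[v]\le E+2s\,q[v].
\end{equation}
For $x\in D\setminus S$ we have
\[
|y|+\sqrt s-\rho\le|x|-\rho+(a+1)\sqrt s\le\Big(1+\frac{a+1}\delta\Big)(|x|-\rho),
\]
so that $w(|y|+\sqrt s)\le C\,w(x)$ by \eqref{concave}. Since $\psi\le a^2/c$ on $D$, it follows that
\[
v\le\frac{C\,m_y}{s\,w(|y|+\sqrt s)}\qquad\text{on } D\setminus S .
\]
We insert this bound and \eqref{on-S} into \eqref{ode-1}. Using $|D|\le\pi a^2s$ and then \eqref{w-time} we find
\[
(s^3E)'=s^2\,(sE'+3E)\le\frac{C\,m_y^2\,s}{w(|y|+\sqrt s)^2}\le\frac{C\,m_y^2\,T}{w(|y|+\sqrt T)^2}.
\]
Now integrate over $[\eps,T]$, note that $E(\eps)\le\e^{2/c}/(\pi\eps)\le1/\eps$, and let $N\to\infty$. This yields
\begin{equation}\label{energy}
I_y:=\int_Mu_y(T,z)^2\,\e^{\frac{2|z-y|^2}{cT}}\,dz\le\frac{C\,m_y^2}{T\,w(|y|+\sqrt T)^2}+\frac{\eps^2}{T^3}.
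\end{equation}

\smallskip
\noindent\emph{Step 3: the kernel.}
Let $x,y$ be interior points of $M$, let $\eps$ be small, and take $T=t/2+\eps$. Since $|z-x|^2+|z-y|^2\ge|x-y|^2/2$, the Cauchy--Schwarz inequality shows that
\[
\int_Mf_x\ \e^{-tH}f_y\,dz=\int_Mu_x(T,z)\,u_y(T,z)\,dz\le\sqrt{I_x\,I_y}\ \e^{-\frac{|x-y|^2}{2cT}} .
\]
The left hand side is the mean of $k_t$ over $B(x,\sqrt\eps)\times B(y,\sqrt\eps)$. As $\eps\to0$ it tends to $k_t(x,y)$ for almost all $(x,y)$, while $m_x\to w(x)$, $m_y\to w(y)$ and $T\to t/2$. By \eqref{energy} and \eqref{w-time},
\[
k_t(x,y)\le\frac{C\,w(x)\,w(y)}{t\,w(|x|+\sqrt t\,)\,w(|y|+\sqrt t\,)}\ \e^{-\frac{|x-y|^2}{ct}} .
\]
By \eqref{w-space} we may replace $|y|$ by $|x|$ in the denominator at the cost of a factor $1+|x-y|/\sqrt t$. The Gaussian absorbs this factor after an arbitrarily small increase of $c$. As $c>4$ was arbitrary, \eqref{upper} follows.
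\end{proof}

\begin{remark}\label{rem-credit}
The ingredients of this proof have a long history. Combining an $L^1$ bound with the decay of energy is Nash's method \cite{na}. Versions in which a supersolution serves as the $L^1$ weight are due to Milman and Semenov \cite{ms} and to Bakry, Bolley, Gentil and Maheux \cite{bbgm}; see also \cite{iko} for the use of supersolutions with radial potentials. For the Dirichlet Laplacian outside a disc, Ikeda, Sobajima, Taniguchi and Wakasugi \cite{istw} obtained the logarithmic $L^2$ decay by parabolic methods which do not pass through the kernel estimates of \cite{gs}.

Gaussian weights in $L^2$ go back to Aronson \cite{ar}. The integral $I_y$ and Step 3 are those of Cheng, Li and Yau \cite{cly} and Grigor'yan \cite{gr}, who estimate $I_y$ starting from an on-diagonal bound. The negative term which we retain in Step 1 is the confining potential familiar from self-similar variables \cite{ek}. The shrinking of the problem to a time-dependent ball, with a power of $s$ as integrating factor, is modelled on Schonbek's Fourier splitting \cite{sch}. What we add is the combination of these devices in \eqref{ode-1} and \eqref{on-S}. It requires no previous on-diagonal bound, no iteration, and no Poincar\'e inequality for the measure $w^2dx$.
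\end{remark}

\subsection{Heat kernel lower bounds}

Fix $R$ with $\overline K\subset B(0,R)$. We follow the usual way of turning an upper bound into a lower one: the upper bound shows that the tails cannot carry all of the mass.

\begin{proposition}\label{prop-lower}
Let $U=U_\sigma$ and $0\le\lambda<1$. There is $c_0>0$ such that
\[
k_t(x,y)\ge\frac{c_0\,w(x)\,w(y)}{t\,w(|x|+\sqrt t\,)^2}\ \e^{-\frac{100|x-y|^2}{t}}\qquad\text{for}\quad |x|,|y|\ge8R,\quad t>0 .
\]
\end{proposition}

\begin{proof}
Let $g=\ell^\alpha-\ell(4R)^{2\alpha-1}\ell^{1-\alpha}$ for $|x|\ge4R$, and $g=0$ elsewhere. As $\alpha>1/2$, we have $0\le g\le w$, and there is $b>0$ such that $g\ge bw$ for $|x|\ge8R$. By \eqref{laplace} below, $-\Delta g=\lambda U_\sigma g$ for $|x|>4R$. Thus
\[
q[g,\varphi]=-\int_{|x|=4R}\varphi\,\partial_rg\,dS\le0
\]
for $0\le\varphi\in H^1(M)$ with bounded support. The proof of Lemma \ref{lem-mass} therefore applies to $g$ with the inequalities reversed, and it gives
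\begin{equation}\label{sub}
\int_Mk_t(x,z)\,g(z)\,dz\ge g(x)\ge b\,w(x),\qquad |x|\ge8R .
\end{equation}
By Theorem \ref{thm-upper} and the symmetry of $k_t$,
\[
k_t(x,z)\,g(z)\le C\,w(x)\,t^{-1}\e^{-\frac{|x-z|^2}{5t}} .
\]
Hence we can fix $\theta\in(0,1)$, independent of $x$ and $t$, so that the points with $|z|<\theta\sqrt t$ or $|z-x|>\sqrt t/\theta$ contribute at most $b\,w(x)/2$ to the integral in \eqref{sub}. The rest of the integral comes from
\[
G_x=\big\{z:\ |z|\ge\max\{4R,\theta\sqrt t\},\ \ |z-x|\le\sqrt t/\theta\big\}.
\]
On this set $g(z)\le w(z)\le\theta^{-1}w(|x|+\sqrt t)$ by \eqref{concave}. So
\[
\int_{G_x}k_t(x,z)\,dz\ge\frac{b\,\theta\,w(x)}{2\,w(|x|+\sqrt t\,)} .
\]
For $z\in G_x$ and $z'\in G_y$ we have $|z-z'|^2\le2|x-y|^2+8t/\theta^2$. By the semigroup law and Lemma \ref{lem-far}, there is $c_1>0$ such that
\begin{align*}
k_{3t}(x,y)&\ge\int_{G_x}\int_{G_y}k_t(x,z)\,k_t(z,z')\,k_t(z',y)\,dz'\,dz\\
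&\ge\frac{c_1\,w(x)\,w(y)}{t\,w(|x|+\sqrt t\,)\,w(|y|+\sqrt t\,)}\ \e^{-\frac{32|x-y|^2}t} .
\end{align*}
To finish, replace $t$ by $t/3$ and use the monotonicity of $w$ and \eqref{w-space}.
\end{proof}

\subsection{A two-sided estimate}

Together the two bounds recover \cite[Thm.~2.16]{km}.

\begin{theorem}
Let $U=U_\sigma$ and $0\le\lambda<1$. There is $C>0$ such that
\[
\frac{w(x)\,w(y)\ \e^{-\frac{100|x-y|^2}t}}{C\,t\,w(|x|+\sqrt t\,)^2}\le\e^{-tH_\sigma(\lambda,U_\sigma)}(x,y)\le\frac{C\,w(x)\,w(y)\ \e^{-\frac{|x-y|^2}{5t}}}{t\,w(|x|+\sqrt t\,)^2}
\]
for all $t>0$ and all $x,y$ at distance at least $8R$ from $K$.
\end{theorem}

\begin{proof}
Such points satisfy $|x|,|y|\ge8R$ because $0\in K$. Apply Theorem \ref{thm-upper} and Proposition \ref{prop-lower}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{}\label{app-a}

\noindent Both lemmas of this appendix rest on one application of Green's formula. For $\gamma\ge0$ and $r=|x|\ge\rho$, differentiation gives
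\begin{equation}\label{laplace}
-\Delta\ell^\gamma=4\gamma(1-\gamma)\,U_\sigma\,\ell^\gamma,\qquad|\nabla\ell^\gamma|=\frac{\gamma}{r\ell}\,\ell^\gamma\le\gamma\,\sigma_0\,\ell^\gamma .
\end{equation}
If $1/2\le\gamma\le\alpha$, then $4\gamma(1-\gamma)\ge4\alpha(1-\alpha)=\lambda$. For these $\gamma$, and for $0\le\varphi\in H^1(M)$ with bounded support, we obtain
\begin{equation}\label{green}
\begin{split}
q[\ell^\gamma,\varphi]&=\int_M(-\Delta\ell^\gamma-\lambda U\ell^\gamma)\,\varphi\,dx+\int_{\partial M}(\partial_\nu\ell^\gamma+\sigma\ell^\gamma)\,\varphi\,dS\\
&\ge(1-\gamma)\,\sigma_0\int_{\partial M}\ell^\gamma\varphi\,dS\ \ge\ 0,
\end{split}
\end{equation}
where $\nu$ is the outer normal of $M$.

\begin{lemma}\label{lem-mass}
Inequality \eqref{mass} holds for all $t>0$ and all $0\le f\in L^2(M)$ with bounded support.
\end{lemma}

\begin{proof}
Let $u=\e^{-tH}f\ge0$. Choose $\eta\in C_c^\infty(\R^2)$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1)$. Put $\eta_n(x)=\eta(x/n)$, with $n$ so large that $\eta_n=1$ near $\overline K$. An integration by parts gives
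\[
\frac d{dt}\int_Mu\,\eta_nw\,dx=-q[u,\eta_nw]=-q[w,\eta_nu]+\int_Mu\,\big(2\nabla w\cdot\nabla\eta_n+w\Delta\eta_n\big)\,dx .
\]
The first term on the right is non-positive by \eqref{green} with $\gamma=\alpha$. The bracket is $\mathcal O(n^{-2}\log n)$ and is supported in a set of area $\mathcal O(n^2)$, so its $L^2$ norm tends to zero. Since $\|u\|_2$ is bounded on bounded time intervals, it remains to integrate in $t$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem-sobolev}
The form $q$ is non-negative, and \eqref{sobolev} holds on $H^1(M)$ with a constant $A$ which depends only on $K$ and on a positive lower bound for $\sigma_0$.
\end{lemma}

\begin{proof}
We use two classical inequalities for restrictions to $M$ of functions in $C_c^\infty(\R^2)$:
\begin{equation}\label{classical}
\|F\|_2\le\int_M|\nabla F|\,dx+\int_{\partial M}|F|\,dS,\qquad\quad\|v\|_4^2\le C_K\,\|v\|_2\,\|v\|_{H^1(M)} .
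\end{equation}
The first is the Sobolev inequality of $BV(\R^2)$ for the extension of $F$ by zero \cite[Chap.~5]{eg}; its use for Robin problems is due to Daners \cite{dan}. The second is the Gagliardo--Nirenberg inequality \cite[Thm.~5.8]{af}.

By density we may assume that $v$ is such a restriction. As in the proof of the Hardy inequality in \cite{km}, write $v=\ell^{1/2}f$. Then \eqref{product} and \eqref{green} with $\gamma=1/2$ give
\begin{equation}\label{gsr}
q[v]\ge\int_M\ell\,|\nabla f|^2\,dx+\frac{\sigma_0}2\int_{\partial M}v^2\,dS\ge0 .
\end{equation}
We have $|\nabla(v^2)|\le\ell\,|\nabla(f^2)|+f^2/r$. Since $\operatorname{div}(\ell\,x/r)=(1+\ell)/r\ge1/r$, the divergence theorem shows that
\[
\int_M\frac{f^2}r\,dx\le\int_M\ell\,|\nabla(f^2)|\,dx+\int_{\partial M}v^2\,dS .
\]
Now take $F=v^2$ in \eqref{classical}. With the Cauchy--Schwarz inequality and \eqref{gsr} we get
\[
\|v\|_4^2\le2\int_M\ell\,|\nabla(f^2)|\,dx+2\int_{\partial M}v^2\,dS\le4\,\|v\|_2\,q[v]^{1/2}+\frac4{\sigma_0}\,q[v].
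\]
If $q[v]\le\sigma_0^2\|v\|_2^2$, this proves \eqref{sobolev} with $A=8$. Otherwise we use $\lambda U\le U_\sigma\le\sigma_0^2/4$ to get
\[
\|v\|_{H^1(M)}^2\le q[v]+\big(\sigma_0^2/4+1\big)\|v\|_2^2\le(2+\sigma_0^{-2})\,q[v],
\]
and \eqref{sobolev} follows from the second inequality in \eqref{classical}.
\end{proof}

\section{}\label{app-b}

\noindent The next lemma is used only for the lower bound.

\begin{lemma}\label{lem-far}
Let $U\ge0$ and $\overline K\subset B(0,R)$. For every $\theta>0$ there is $c_\theta>0$ such that
\[
k_t(x,y)\ge c_\theta\,t^{-1}\,\e^{-\frac{16|x-y|^2}t}\qquad\text{whenever}\quad|x|,|y|\ge r:=\max\{4R,\theta\sqrt t\}.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a unit vector which bisects the angle between $x$ and $y$. Heat kernels decrease when a negative potential is dropped or a Dirichlet condition is imposed \cite[Chap.~2]{ou}. So in the half-plane $\{z:z\cdot\omega>R\}$ the kernel $k_s$ dominates the Dirichlet heat kernel of that half-plane, which is
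\[
\frac1{4\pi s}\,\e^{-\frac{|x-y|^2}{4s}}\Big(1-\e^{-\frac{(x\cdot\omega-R)(y\cdot\omega-R)}s}\Big).
\]
If the angle is at most $2\pi/3$, then $x\cdot\omega-R$ and $y\cdot\omega-R$ are at least $r/4$. In this case
\begin{equation}\label{half}
k_s(x,y)\ge\frac{1-\e^{-\theta^2/16}}{4\pi s}\ \e^{-\frac{|x-y|^2}{4s}},\qquad0<s\le t,
\end{equation}
which implies the claim.

If the angle is larger, then $|x-y|\ge\max\{|x|,|y|\}\ge r$. Each $z\in B(2r\omega,r)$ satisfies $|z|\ge r$, makes an angle of at most $\pi/2+\pi/6$ with both $x$ and $y$, and lies within $4|x-y|$ of both. Apply \eqref{half} to the two factors in
\[
k_t(x,y)\ge\int_{B(2r\omega,r)}k_{t/2}(x,z)\,k_{t/2}(z,y)\,dz,
\]
and use $r^2\ge\theta^2t$.
\end{proof}

\end{document}
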